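\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\qedsymbol}{$\dashv$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Failure of the Fixed Point Property]{Failure of the Fixed Point Property in locally uniformly convex spaces and in $c_0$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-expansive mappings, fixed point property, locally uniformly convex norms, normal structure, direct sums, Borel selections.}
\subjclass[2020]{47H10, 46B03, 46B20, 03E15}

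\begin{abstract}
We construct an equivalent norm on $L^1$, arbitrarily close to the usual one, which is locally uniformly convex and smooth, and for which a non-expansive self-map of a weakly compact convex set has no fixed point. The same method gives a separable space $X$ with normal structure such that $c_0(X)$ fails the fixed point property. We also show that, when the property holds, fixed points can be selected in a Borel way. This answers a question of Gregoriades. Finally, the separable spaces with the fixed point property for bounded sets form a complete coanalytic class.
\end{abstract}

\maketitle

\subsection*{Introduction.} All Banach spaces are real. A mapping is \emph{non-expansive} if it does not increase distances. As in \cite{Gr}, a Banach space has the \emph{fixed point property} if every non-expansive self-map of a non-empty weakly compact convex subset has a fixed point. (This is often called the weak fixed point property.) If the same is true of all non-empty closed bounded convex subsets, we speak of the \emph{bounded fixed point property}.

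The classical sufficient conditions concern the shape of the unit ball. Browder \cite{Br} and G\"ohde \cite{Go} proved the property for uniformly convex spaces, and Kirk \cite{Ki} for spaces with normal structure. The latter include the spaces which are uniformly convex in every direction, cf.~\cite{Zi}. Recent preprints prove it under isomorphic hypotheses: for reflexive spaces \cite{OAI}, for spaces with the Radon--Nikod\'ym property (a note of Tanaka, see \cite[Section 6]{Ba}), and for spaces isomorphic to $c_0$ \cite{Ba}. We do not use these preprints.

On the negative side, Alspach \cite{Al} showed that $L^1$ fails the property. Further examples were given in \cite{Sc,DLT,BLS}, and the mapping of \cite{BLS} strictly decreases all non-zero distances. All of these use the usual norm of $L^1$, which is far from strictly convex. This leaves two basic questions, to which we know of no answer in the literature. Does convexity of the ball give fixed points when it is not uniform? Can the property be lost by forming a direct sum of spaces which have it? (See \cite{GK} for the general background and \cite{Wi} for direct sums.)

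Our main aim is to settle both questions by examples. Theorem \ref{main lur} gives a space which is \emph{locally uniformly convex and smooth and fails the fixed point property}. In particular, neither strict convexity nor the Kadec--Klee property, nor the two together, is sufficient. Theorem \ref{main sum} gives a space $X$ such that \emph{$X$ and all of its finite $\ell_\infty$-sums have normal structure, while $c_0(X)$ fails the fixed point property}. Recall that $c_0$ itself has the property \cite{Ma}.

Both examples come from one decreasing sequence of retracts in $L^1$. The retractions are a version of the layering maps of Alspach and Schechtman \cite{Al,Sc}, and we combine them into a single mapping by an idea from Bruck \cite{Bru}. The new point is that the $n$-th retraction forgets the first $n+1$ coordinates, and that this can be expressed by a \emph{linear} estimate. The estimate leaves enough room to change the norm.

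We then turn to spaces which do have the property. Gregoriades \cite{Gr} used descriptive set theory to obtain minimal invariant sets in separable spaces without the Axiom of Choice. He asked whether fixed points of a Borel family of non-expansive mappings can be selected in a Borel way. Theorem \ref{selection} answers this in the affirmative. The same argument shows that the bounded fixed point property is coanalytic, although its definition is $\boldsymbol{\Pi}^1_2$ (Theorem \ref{complexity}). None of our arguments needs more choice than Dependent Choices.

The following problems are not settled here.

\begin{question}\normalfont
Does $X\oplus_\infty Y$ have the fixed point property whenever $X$ and $Y$ do? Can a space with separable dual, or a space with a Fr\'echet smooth norm, fail the property?
\end{question}

We now fix the terminology and state the results that we quote.

\begin{definition}\normalfont
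A norm is \emph{locally uniformly convex} if $\norm{x_n}\to\norm{x}$ and $\norm{x+x_n}\to 2\norm{x}$ imply $x_n\to x$. It is enough to check this for unit vectors. A norm is \emph{smooth} if it is G\^ateaux differentiable away from $0$; equivalently, every unit vector has exactly one norming functional. A space has \emph{normal structure} if every bounded convex set $K$ of positive diameter contains a point $x$ with $\sup_{y\in K}\norm{x-y}<\diam K$.
\end{definition}

\begin{theorem}[Kirk \cite{Ki}; Belluce, Kirk, Steiner \cite{BKS}]\label{kirk}
A Banach space with normal structure has the fixed point property. If $X$ and $Y$ have normal structure, then so does $X\oplus_\infty Y$.
\end{theorem}

\begin{theorem}[Kadec, Asplund; see Chapter II of \cite{DGZ}, especially Section II.4]\label{density}
Suppose that $p$ is an equivalent norm on a separable Banach space and that $\eta>0$. Then there is a locally uniformly convex and smooth norm $r$ with $r\le p\le(1+\eta)r$.
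\end{theorem}

\subsection*{Decreasing sequences of retracts.} We first turn a sequence of retractions into one mapping.

\begin{lemma}\label{bruck}
Suppose that $C$ is a non-empty closed bounded convex subset of a Banach space. Let $R_n:C\to C$, $n\in\om$, be non-expansive mappings which have no common fixed point and satisfy $R_nR_m=R_m$ for $n\le m$. Then there are non-expansive mappings $T_n:C\to C$ with
\begin{equation}\label{recursion}
T_nx=R_n\big(\tfrac12x+\tfrac12T_{n+1}x\big)\qquad(x\in C,\ n\in\om),
\end{equation}
and $T_0$ has no fixed point.
\end{lemma}

\begin{proof}
The space $C^\om$ is complete in the supremum metric. For $x\in C$ the mapping
\[
(y_n)_{n\in\om}\mapsto\big(R_n(\tfrac12x+\tfrac12y_{n+1})\big)_{n\in\om}
\]
is $\frac12$-Lipschitz on $C^\om$. Let $(T_nx)_{n\in\om}$ be its fixed point. Then (\ref{recursion}) holds. The number $d=\sup_n\norm{T_nx-T_nx'}$ satisfies $d\le\frac12\norm{x-x'}+\frac12d$, so every $T_n$ is non-expansive.

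Suppose that $T_nx=x$, and put $y=T_{n+1}x$. Since $y$ is in the range of $R_{n+1}$, we have $R_ny=y$. Hence
\[
\norm{x-y}=\norm{R_n(\tfrac12x+\tfrac12y)-R_ny}\le\tfrac12\norm{x-y},
\]
and so $T_{n+1}x=x$. A fixed point of $T_0$ is therefore fixed by every $T_n$. It then lies in the range of every $R_n$ and is a common fixed point of the $R_n$, contrary to the hypothesis.
\end{proof}

Let $\Omega=[0,1]^\om$ carry the product of the Lebesgue measures, and write its points as $s=(s_0,s_1,\dots)$. We take $L^1=L^1(\Omega)$, which is isometric to $L^1[0,1]$, and put
\[
E=\set{v\in L^1}{\textstyle\int v=0},\qquad
C=\set{f\in L^1}{0\le f\le1\ \&\ \textstyle\int f=\frac12}.
\]
The set $C$ is convex and $C-C\subseteq E$. It is weakly compact in $L^2$, and hence in $L^1$.

Let $P_n$ be the operator which integrates out $s_0,\dots,s_{n-1}$, with $P_0$ the identity. Each $P_n$ has norm one, and
\begin{equation}\label{tail}
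P_nf\to\textstyle\int f\quad\text{in $L^1$, for every }f\in L^1.
\end{equation}
Indeed, this is clear for functions of finitely many coordinates, and these are dense. For $f\in C$ we define
\[
(R_nf)(s)=\begin{cases}1&\text{if }s_n<(P_{n+1}f)(s),\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{retractions}
The mappings $R_n$ take $C$ into $C$ and have the following properties.

\textup{(1)} $P_kR_nf=R_nf$ for $k\le n$, and $P_kR_nf=P_kf$ for $k>n$.

\textup{(2)} $\norm{R_nf-R_ng}_1=\norm{P_{n+1}(f-g)}_1$.

\textup{(3)} $R_nR_m=R_m$ for $n\le m$.

\textup{(4)} The $R_n$ have no common fixed point.
\end{lemma}

\begin{proof}
The function $P_{n+1}f$ takes values in $[0,1]$ and does not depend on $s_0,\dots,s_n$. Thus $R_nf$ does not depend on $s_0,\dots,s_{n-1}$, and integrating it over $s_n$ gives $P_{n+1}f$. This proves (1) and shows that $R_nf\in C$. Integrating $|R_nf-R_ng|$ over $s_n$ gives $|P_{n+1}f-P_{n+1}g|$, which proves (2).

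Since $R_nf$ is determined by $P_{n+1}f=P_{n+1}R_nf$, we have $R_nR_n=R_n$. If $n<m$ and $g=R_mf$, then $P_{n+1}g=g$ and $g$ takes only the values $0$ and $1$. Hence $R_ng=g$ almost everywhere, and (3) follows.

A common fixed point $f$ would take only the values $0$ and $1$, and would satisfy $P_nf=f$ for all $n$. By (\ref{tail}) it would be the constant $\frac12$, which is absurd.
\end{proof}

For $v\in E$ we define
\[
N(v)=\sum_{n\ge1}2^{-n}\norm{P_nv}_1 .
\]
This is a seminorm on $E$. By (\ref{tail}) we have $P_nv\to0$, and therefore
\begin{equation}\label{strict}
N(v)<\norm{v}_1\qquad(v\in E,\ v\ne0).
\end{equation}

\begin{lemma}\label{estimate}
There is a mapping $T:C\to C$ without fixed points such that
\[
\norm{Tf-Tg}_1\le N(f-g)\qquad(f,g\in C).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{retractions} we may apply Lemma \ref{bruck}. Take $T=T_0$, and put $a_n=\norm{T_nf-T_ng}_1\le1$. From (\ref{recursion}) and Lemma \ref{retractions}(2) we get
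\[
a_n\le\tfrac12\norm{P_{n+1}(f-g)}_1+\tfrac12a_{n+1}.
\]
Iterating this inequality gives $a_0\le N(f-g)$.
\end{proof}

\subsection*{The main results.} We state the two theorems first. Their proofs follow one more lemma, which is a general fact about renormings.

\begin{theorem}\label{main lur}
Suppose that $Y$ is a separable Banach space which contains an isomorphic copy of $L^1$. Then there are an equivalent norm $|\cdot|$ on $Y$, a non-empty weakly compact convex set $K\subseteq Y$ and a mapping $T:K\to K$ such that:

\textup{(1)} the norm $|\cdot|$ is locally uniformly convex and smooth;

\textup{(2)} $|Tx-Ty|<|x-y|$ for all distinct $x,y\in K$;

\textup{(3)} $T$ has no fixed point.

\noindent If the copy of $L^1$ is isometric, as in $Y=L^1$ or $Y=C[0,1]$, then for any $0<\ep<1$ we can also have $(1-\ep)\norm{y}\le|y|\le(1+\ep)\norm{y}$ for all $y\in Y$.
\end{theorem}

\begin{theorem}\label{main sum}
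\textup{(1)} Suppose that $\delta_k\to0$ and that, for each $k\in\om$, the Banach space $X_k$ has a subspace which is $(1+\delta_k)$-isomorphic to $L^1$. Then $(\bigoplus_kX_k)_{c_0}$ fails the fixed point property.

\textup{(2)} There is a space $X$, given by an equivalent norm on $L^1$, such that $X$ and all of its finite $\ell_\infty$-sums have normal structure, and hence the fixed point property, while $c_0(X)$ fails the fixed point property.
\end{theorem}

The mapping of Lemma \ref{estimate} is non-expansive for \emph{every} norm on $E$ which lies between $N$ and $\norm{\cdot}_1$. The gap (\ref{strict}) between these two is not uniform. The next lemma shows that a pointwise gap is all we need. Its proof glues countably many norms by an Orlicz-type sum, a standard device in smooth renorming, cf.~\cite{DGZ}.

\begin{lemma}\label{sandwich}
Suppose that $Y$ is a separable Banach space and that $M$ is a seminorm on $Y$ with $M(y)<\norm{y}$ for all $y\neq0$. Then there is an equivalent norm $|\cdot|$ on $Y$ which is locally uniformly convex and smooth and satisfies
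\[
M(y)<|y|\le\norm{y}\qquad(y\ne0).
\]
\end{lemma}

\begin{proof}
For $k\ge1$ put $\theta_k=2^{-k}$ and
\[
p_k(y)=M(y)+\theta_k\big(\norm{y}-M(y)\big).
\]
This is a convex combination of $M$ and $\norm{\cdot}$. It is an equivalent norm, and $p_k\le\norm{\cdot}$. By Theorem \ref{density} we choose locally uniformly convex and smooth norms $r_k$ with $r_k\le p_k\le(1+\theta_k^2)r_k$. Define
\[
\varphi_k(t)=\theta_k^{-4}\big(\max\{t-1,0\}\big)^2,\qquad
\Phi(y)=\sum_{k\ge1}\varphi_k(r_k(y)),
\]
and let $B=\set{y\in Y}{\Phi(y)\le1}$. The function $\Phi:Y\to[0,\infty]$ is even, convex and lower semicontinuous, and it vanishes on the unit ball of $Y$. So $B$ is a closed symmetric convex set which contains that ball.

\emph{Position of $B$.} If $y\in B$, then $r_k(y)\le1+\theta_k^2$, and so
\begin{equation}\label{key}
M(y)+\theta_k\big(\norm{y}-M(y)\big)\le(1+\theta_k^2)^2\le1+3\theta_k^2\qquad(k\ge1).
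\end{equation}
Taking $k=1$ gives $\norm{y}<4$, and letting $k\to\infty$ gives $M(y)\le1$. If $M(y)=1$, then (\ref{key}) gives $\norm{y}\le1+3\theta_k$ for all $k$. Hence $\norm{y}\le M(y)$, contrary to the hypothesis. Thus $M<1$ on $B$. The Minkowski functional $|\cdot|$ of $B$ is therefore an equivalent norm which satisfies the required inequalities.

\emph{Local finiteness.} For $0<a<1$ consider the open set
\[
W_a=\set{y}{\norm{y}<4\ \&\ M(y)<a}.
\]
On $W_a$ we have $r_k\le p_k\le a+4\theta_k$, and this is at most $1$ for large $k$. So on $W_a$ the function $\Phi$ agrees with a partial sum $\Phi_m=\sum_{k\le m}\varphi_k\circ r_k$. Each $\Phi_m$ is G\^ateaux differentiable, and is uniformly continuous on bounded sets. The sets $W_a$ cover $B$. In particular $\Phi$ is continuous at every point of $B$, and so $\Phi(y)=1$ whenever $|y|=1$.

\emph{Smoothness.} Suppose that $|y|=1$ and that the functional $y^*$ norms $y$ with respect to $|\cdot|$. By convexity $\Phi'(y)y\ge\Phi(y)-\Phi(0)=1$, so $\Phi'(y)\neq0$. If $\Phi'(y)h<0$, then $y+th\in B$ for small $t>0$, and hence $y^*(h)\le0$. It follows that $y^*$ is a multiple of $\Phi'(y)$. The condition $y^*(y)=1$ then determines $y^*$.

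\emph{Local uniform convexity.} Suppose that $|y|=|y_n|=1$ and that the midpoints $z_n=\frac12(y+y_n)$ satisfy $|z_n|\to1$. Choose $a$ with $\frac12(1+M(y))<a<1$, and choose $m$ with $\Phi=\Phi_m$ on $W_a$. Since $M(z_n)\le\frac12(1+M(y))$, the point $y$ and, for large $n$, the points $z_n/|z_n|$ lie in $W_a$. Therefore
\[
\Phi_m(y)=1,\qquad \Phi_m(z_n)\to1,\qquad \Phi_m(y_n)\le\Phi(y_n)=1 .
\]
By convexity each of the numbers
\[
\tfrac12\varphi_k(r_k(y))+\tfrac12\varphi_k(r_k(y_n))-\varphi_k(r_k(z_n)),\qquad k\le m,
\]
is non-negative. Their sum is at most $1-\Phi_m(z_n)$, so each of them tends to $0$.

Since $\Phi_m(y)=1$, we can fix $k\le m$ with $b:=r_k(y)>1$. Let $(c,d)$ be a cluster point of the bounded sequence $(r_k(y_n),r_k(z_n))$. Then $d\le\frac12(b+c)$, and
\[
\varphi_k(d)\le\varphi_k\big(\tfrac12(b+c)\big)\le\tfrac12\varphi_k(b)+\tfrac12\varphi_k(c)=\varphi_k(d).
\]
The function $\varphi_k$ is not affine on any non-degenerate interval which contains $b$, so $c=b$. Then $\varphi_k(d)=\varphi_k(b)>0$, so $d=b$. We have shown that $r_k(y_n)\to r_k(y)$ and $r_k(y+y_n)\to2r_k(y)$. Since $r_k$ is locally uniformly convex, $y_n\to y$.
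\end{proof}

\begin{proof}[Proof of Theorem \ref{main lur}]
An equivalent norm on a closed subspace extends to an equivalent norm on the whole space. So we may assume that $L^1\subseteq Y$ isometrically. Fix $0<\ep<1$, and define for $y\in Y$
\[
\norm{y}'=\norm{y}+\ep\dist(y,E),\qquad N'(y)=\inf_{v\in E}\big(N(v)+\norm{y-v}\big).
\]
Then $\norm{\cdot}'$ is an equivalent norm which agrees with $\norm{\cdot}_1$ on $E$. Also $N'$ is a seminorm with $N'\le\norm{\cdot}$, and it agrees with $N$ on $E$ because $N\le\norm{\cdot}_1$ there. We have $N'(y)<\norm{y}'$ for all $y\ne0$. For $y\in E$ this is (\ref{strict}), and for $y\notin E$ it holds because $\dist(y,E)>0$.

Apply Lemma \ref{sandwich} to the space $(Y,\norm{\cdot}')$ and the seminorm
\[
M=(1-\ep)\norm{\cdot}'+\ep N'.
\]
The resulting norm $|\cdot|$ satisfies (1), and $(1-\ep)\norm{y}\le|y|\le(1+\ep)\norm{y}$. For $v\in E\setminus\{0\}$ we have $N(v)\le M(v)<|v|\le\norm{v}_1$.

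Take $K=C$, and let $T$ be the mapping of Lemma \ref{estimate}. It has no fixed point, and for distinct $f,g\in C$
\[
|Tf-Tg|\le\norm{Tf-Tg}_1\le N(f-g)<|f-g|.\qedhere
\]
\end{proof}

In the next proof we give larger weights to later tails. Weights of this kind occur in Lin's renorming of $\ell_1$ \cite{Li}, where they serve to create the fixed point property. Here they destroy it.

\begin{proof}[Proof of Theorem \ref{main sum}]
(1) The property passes to closed subspaces. So we may discard some of the summands and assume that $\sum_k\delta_k<\infty$. Put $\gamma_0=1$ and $\gamma_{k+1}=(1+\delta_k)\gamma_k$. This sequence is non-decreasing and has a finite limit $\gamma$. After rescaling the given embeddings we have linear mappings $U_k:L^1\to X_k$ with
\[
\gamma_k\norm{v}_1\le\norm{U_kv}\le\gamma_{k+1}\norm{v}_1 .
\]
By (\ref{tail}) the formula $Jv=(U_kP_kv)_{k\in\om}$ defines a linear mapping of $E$ into $(\bigoplus_kX_k)_{c_0}$. Put
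\[
|v|=\norm{Jv}=\sup_k\norm{U_kP_kv}\qquad(v\in E).
\]
Then $\norm{v}_1\le|v|\le\gamma\norm{v}_1$. So it suffices to show that the Banach space $(E,|\cdot|)$ fails the fixed point property.

We claim that every $R_n$ is non-expansive for $|\cdot|$. Let $f,g\in C$, and put $v=f-g$ and $w=R_nf-R_ng$. If $k>n$, then $P_kw=P_kv$ by Lemma \ref{retractions}(1), so $\norm{U_kP_kw}\le|v|$. If $k\le n$, then parts (1) and (2) of the same lemma give
\[
\norm{U_kP_kw}\le\gamma_{k+1}\norm{w}_1\le\gamma_{n+1}\norm{P_{n+1}v}_1\le\norm{U_{n+1}P_{n+1}v}\le|v| .
\]
Hence $|w|\le|v|$, as claimed.

Translating by the constant function $\frac12$, we may regard $C$ as a weakly compact convex subset of $(E,|\cdot|)$. Lemma \ref{bruck}, applied in this space, gives a non-expansive self-map of $C$ without fixed points.

(2) We use a norm of Zizler's type \cite{Zi}. Let $(A_j)_{j\ge1}$ enumerate the subsets of $\Omega$ obtained by restricting finitely many coordinates to rational intervals. Let $X$ be $L^1$ with the norm
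\[
\norm{v}_X^2=\norm{v}_1^2+q(v)^2,\qquad\text{where}\quad q(v)^2=\sum_{j\ge1}4^{-j}\Big(\int_{A_j}v\Big)^2 .
\]
Here $q$ is a norm given by an inner product, and $q\le\norm{\cdot}_1$. By the parallelogram law for $q$ and the convexity of $\norm{\cdot}_1^2$,
\[
\norm{z-\tfrac12(x+y)}_X^2\le\tfrac12\norm{z-x}_X^2+\tfrac12\norm{z-y}_X^2-\tfrac14q(x-y)^2 .
\]
If $x\ne y$ lie in a bounded convex set $K$, this shows that
\[
\sup_{z\in K}\norm{z-\tfrac12(x+y)}_X<\diam K.
\]
So $X$ has normal structure, and Theorem \ref{kirk} applies to $X$ and its finite $\ell_\infty$-sums.

Given $m$, choose $k$ such that $A_1,\dots,A_m$ depend only on $s_0,\dots,s_{k-1}$. The functions
\[
v(s)=\operatorname{sign}(s_k-\tfrac12)\,u(s_{k+1},s_{k+2},\dots),\qquad u\in L^1,
\]
form an isometric copy of $L^1$ in the usual norm. They have integral $0$ over each of $A_1,\dots,A_m$, so they satisfy $q(v)\le2^{-m}\norm{v}_1$. Thus $X$ has a subspace which is $(1+2^{-m})$-isomorphic to $L^1$, for every $m$. By part (1), $c_0(X)$ fails the fixed point property.
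\end{proof}

\begin{remark}\normalfont
In Theorem \ref{main lur}, local uniform convexity cannot be replaced by uniform convexity in every direction, since that implies normal structure.

If $S$ is an infinite compact metric space, then $C(S,X)$ contains $c_0(X)$ isometrically, by means of disjointly supported bump functions. So for the space $X$ of Theorem \ref{main sum}, the space $C(S,X)$ has the fixed point property exactly when $S$ is finite.
\end{remark}

\subsection*{Selecting fixed points.} In \cite{Gr} the selection problem is approached through the statement that the set of fixed points is weakly closed. This statement can fail. In $\ell_2\oplus_\infty\R$, the mapping $(x,t)\mapsto(x,\norm{x})$ is non-expansive on $B_{\ell_2}\times[0,1]$. It fixes the points $(e_n,1)$, but not their weak limit $(0,1)$. We therefore argue differently, and estimate the distance to the set of fixed points by a Borel function.

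Let $T$ be a non-expansive self-map of a closed bounded convex set $F$, and let $x\in F$. We write $O_T(x)$ for the least set which contains $x$ and is closed under $T$ and under taking midpoints. This set is countable. Its closure $H_T(x)$ is the least closed convex $T$-invariant set which contains $x$. Put
\[
\rho_T(x)=\sup\set{\norm{y-x}}{y\in O_T(x)} .
\]

\begin{lemma}\label{rho}
We have $\norm{Tx-x}\le\rho_T(x)$, and $\rho_T(x)\le2\norm{x-p}$ for every fixed point $p$ of $T$. If $F$ is weakly compact and the space has the fixed point property, then some fixed point $p$ satisfies $\norm{x-p}\le\rho_T(x)$.
\end{lemma}

\begin{proof}
The first inequality holds because $Tx\in O_T(x)$. If $Tp=p$, then the set $\set{y\in F}{\norm{y-p}\le\norm{x-p}}$ is convex and $T$-invariant and contains $x$. So it contains $O_T(x)$, which gives the second inequality. Under the last hypotheses $H_T(x)$ is weakly compact, and so it contains a fixed point.
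\end{proof}

\begin{theorem}\label{selection}
Let $X$ be a separable Banach space with the fixed point property, let $F\subseteq X$ be non-empty, convex and weakly compact, and let $Z$ be a Polish space. Suppose that $T:Z\times F\to F$ is Borel-measurable and that each $T_z=T(z,\cdot)$ is non-expansive. Then there is a Borel-measurable $f:Z\to F$ with $T_z(f(z))=f(z)$ for all $z\in Z$.
\end{theorem}

\begin{proof}
Fix a dense sequence $(d_i)_{i\in\om}$ in $F$. The elements of $O_{T_z}(d_i)$ are the values of countably many terms, built from $d_i$ by means of $T_z$ and midpoints. Each term is a Borel function of $z$. Hence so is $\rho(z,i)=\rho_{T_z}(d_i)$.

Let $i_0(z)$ be the least $i$ with $\rho(z,i)\le1$. Given $i_n(z)$, let $i_{n+1}(z)$ be the least $i$ such that
\[
\rho(z,i)\le2^{-n-1}\quad\text{and}\quad\norm{d_i-d_{i_n(z)}}\le2^{-n+1}.
\]
These indices exist by Lemma \ref{rho}. For $i_0(z)$, any $d_i$ within $\frac12$ of a fixed point will do. For $i_{n+1}(z)$, there is a fixed point $p$ of $T_z$ within $2^{-n}$ of $d_{i_n(z)}$, and any $d_i$ within $2^{-n-2}$ of $p$ will do.

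The functions $i_n$ are Borel, and $(d_{i_n(z)})_{n\in\om}$ is a Cauchy sequence. Its limit $f(z)$ is a Borel function of $z$. Since $\norm{T_zd_{i_n(z)}-d_{i_n(z)}}\le2^{-n}$, the point $f(z)$ is fixed by $T_z$.
\end{proof}

As usual we identify the separable Banach spaces with the closed subspaces of $C(2^\om)$, and give them the Effros--Borel structure, cf.~\cite{Bo,Ke}. Bossard \cite{Bo} showed that reflexivity is a complete coanalytic property. We finish with the analogous statement for fixed points.

\begin{theorem}\label{complexity}
The class of separable Banach spaces with the bounded fixed point property is $\boldsymbol{\Pi}^1_1$. Moreover, every $\boldsymbol{\Pi}^1_1$ set reduces to it by a Borel function.
\end{theorem}

\begin{proof}
For $\mu:\om^2\to\om$, $\tau:\om\to\om$ and $i\in\om$, let $\langle i\rangle$ be the least set of natural numbers which contains $i$ and is closed under $\mu$ and $\tau$. We claim that $X$ fails the bounded fixed point property exactly when there are $\mu$, $\tau$, a rational $c>0$ and a bounded sequence $(x_i)_{i\in\om}$ in $X$ such that, for all $i$ and $j$,
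\begin{equation}\label{code}
\begin{gathered}
x_{\mu(i,j)}=\tfrac12(x_i+x_j),\qquad \norm{x_{\tau(i)}-x_{\tau(j)}}\le\norm{x_i-x_j},\\
(\exists l\in\langle i\rangle)\big[\,\norm{x_l-x_i}>c\,\big].
\end{gathered}
\end{equation}
These conditions are Borel, so the claim gives the first assertion.

Suppose that (\ref{code}) holds. The closure $F$ of $\set{x_i}{i\in\om}$ is bounded and convex, and $x_i\mapsto x_{\tau(i)}$ extends to a non-expansive $T:F\to F$. We have $\rho_T(x_i)>c$ for all $i$. Since the $x_i$ are dense in $F$, Lemma \ref{rho} shows that $T$ has no fixed point.

Conversely, suppose that $T:F\to F$ is non-expansive and has no fixed point, where $F$ is non-empty, closed, bounded and convex. Then $\inf_{K}\rho_T>0$ for some non-empty closed convex $T$-invariant $K\subseteq F$. Otherwise, starting from $K_0=F$, we could choose $y_n\in K_n$ with $\rho_T(y_n)\le2^{-n}$ and put $K_{n+1}=H_T(y_n)\subseteq K_n$. The intersection of the $K_n$ would then be a single point, fixed by $T$. Now enumerate a countable dense subset of $K$ which is closed under $T$ and midpoints. This enumeration satisfies (\ref{code}) for suitable $\mu$, $\tau$ and $c$, and the claim is proved.

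For the second assertion we use tree spaces as in \cite{Bo}. For a finitely supported $x:\om^{<\om}\to\R$, define by recursion from the ends of its support
\[
\norm{x}_u=|x(u)|+\Big(\sum_{n\in\om}\norm{x}_{u^\frown n}^2\Big)^{1/2},
\]
where $\norm{x}_u=0$ if $x$ vanishes on $u$ and on all extensions of $u$. Put $\norm{x}=\norm{x}_\emptyset$, and embed the completion isometrically in $C(2^\om)$. For a tree $S$ on $\om$, let $X_S$ be the closed span of the unit vectors $e_u$, $u\in S$. The mapping $S\mapsto X_S$ is Borel, because $X_S$ meets an open set exactly when some rational combination of these vectors does. The well-founded trees form a complete $\boldsymbol{\Pi}^1_1$ set. So it suffices to show that $X_S$ has the bounded fixed point property exactly when $S$ is well-founded.

If $S$ has an infinite branch, then the unit vectors along it span $\ell_1$ isometrically. The shift on the probability vectors of $\ell_1$ is non-expansive and has no fixed point.

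Suppose that $S$ is well-founded. Then $X_S$ is obtained by iterating $\ell_2$-sums and $\ell_1$-sums with $\R$, so it is reflexive by induction on $S$. For $a,b,b'\ge0$ we have
\[
\big(a+\sqrt{b^2+b'^2}\big)^2\ge(a+b)^2+b'^2 .
\]
Following the recursion, this gives $\norm{x+y}^2\ge\norm{x}^2+\norm{y}^2$ for finitely and disjointly supported $x$ and $y$. A weakly null sequence tends to $0$ in each coordinate. By approximation we therefore get
\begin{equation}\label{opial}
\limsup_n\norm{x+x_n}^2\ge\norm{x}^2+\limsup_n\norm{x_n}^2
\end{equation}
for every $x\in X_S$ and every weakly null sequence $(x_n)$ in $X_S$.

Let $T$ be a non-expansive self-map of a non-empty closed bounded convex subset of $X_S$. The contraction principle gives points $y_n$ with $Ty_n-y_n\to0$. Passing to a subsequence, we may assume that they converge weakly to a point $p$ of the set. Then $\limsup_n\norm{y_n-Tp}\le\limsup_n\norm{y_n-p}$. Applying (\ref{opial}) with $x_n=y_n-p$ and $x=p-Tp$, we conclude that $Tp=p$.
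\end{proof}

\end{document}
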